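\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\def\hook{\upharpoonright}
\def\forces{\Vdash}
\def\Me{\mathcal M}
\def\Null{\mathcal N}
\def\I{\mathcal I}
\def\U{\mathcal U}
\def\ZFC{\mathsf{ZFC}}
\def\MA{\mathsf{MA}}
\def\CH{\mathsf{CH}}
\def\GCH{\mathsf{GCH}}
\def\baire{\omega^\omega}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\Sp{\mathbb S}
\def\E{\mathbb E}
\def\cc{2^{\aleph_0}}
\def\st{\mathfrak{st}}
\def\mfa{\mathfrak a}
\def\mfd{\mathfrak d}
\def\mfg{\mathfrak g}
\def\mfs{\mathfrak s}
\def\mfu{\mathfrak u}
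\def\eps{\varepsilon}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}

\title{The Special Tree Number and Cicho\'n's Diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{special tree number} $\st$ is the least size of a non-special tree with no uncountable branch. We determine which classical cardinal characteristics can equal $\aleph_1$ while $\st>\aleph_1$. First, $\st\leq\non(\Me)$ holds whenever $\non(\Me)<\aleph_\omega$, and more generally under a weak covering hypothesis. This refutes the published claim that $\non(\Me)=\aleph_1<\st$ is consistent. Second, there is no other obstruction: consistently $\st=\aleph_2$ and $\mfd=\mfu=\mfa=\non(\Null)=\aleph_1$. This disproves Switzer's conjecture that $\st\leq\mfd$. The main tool is a proper, $\baire$-bounding forcing notion which specializes an arbitrary tree with no uncountable branch. A ccc variant shows that $\st$ can be any uncountable regular cardinal while $\mfa=\mfs=\mfg=\aleph_1$.
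\end{abstract}

\maketitle

\section{Introduction}

A tree is \emph{special} if some function from it to $\omega$ is injective on chains. Following Switzer \cite{Sw}, let $\st$ be the least size of a tree which has no uncountable branch and is not special. Classical results give $\aleph_1\leq\st\leq\cc$, and $\MA$ implies $\st=\cc$ by Baumgartner, Malitz and Reinhardt \cite{BMR}. Koszmider \cite{Kos} showed that $\st$ can be any cardinal of uncountable cofinality. A Souslin tree can coexist with $\MA({\rm Knaster})$ and a large continuum, so it is easy to make $\st$ smaller than the familiar cardinal characteristics. The problem is to make it larger.

Two results in this direction are that $\non(\Null)=\aleph_1<\st$ is consistent, by Laver \cite{Lav}, and that $\cov(\Null)=\aleph_1<\st$ is consistent, by Chodounsk\'y and Zapletal \cite{CZ}; see \cite{Sw} for both in this language. The main theorem of \cite{Sw} asserts that, for $\kappa\leq\cf(\mu)$ with $\kappa$ of uncountable cofinality, it is consistent that
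\begin{equation}\label{claim}
\st=\kappa,\qquad \cc=\cov(\Me)=\mu,\qquad \non(\Me)=\mfa=\mfs=\mfg=\aleph_1.
\end{equation}
The same paper conjectures that $\ZFC$ proves $\st\leq\mfd$.

Our first theorem shows that \eqref{claim} is false whenever $\kappa>\aleph_1$.

\begin{maintheorem}\label{main1}
If $\lambda\geq\non(\Me)$ and $[\lambda]^{\aleph_0}$ has a stationary subset of size $\lambda$, then $\st\leq\lambda$. In particular $\st\leq\non(\Me)$ if $\non(\Me)<\aleph_\omega$, or if $0^\sharp$ does not exist.
\end{maintheorem}

So $\non(\Me)$ must be removed from the list of small cardinals in \eqref{claim}. Once it is removed, much more can be added, including $\mfd$.

\begin{maintheorem}\label{main2}
It is consistent that $\st=\cc=\aleph_2$ and $\mfd=\mfu=\mfa=\non(\Null)=\aleph_1$.
\end{maintheorem}

Recall that $\mathfrak e,\mfg,\mathfrak h,\mathfrak p,\mfs\leq\mfd$ and $\cov(\Null)\leq\mathfrak r\leq\mfu$ (see \cite{Bl}), and that $\cof(\Me)\leq\mathfrak i$ (see \cite{BHH}). The two theorems therefore match exactly.

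\begin{corollary}
Let $\mathfrak x$ be one of the ten characteristics in Cicho\'n's diagram, or one of $\mfa,\mathfrak e,\mfg,\mathfrak h,\mathfrak i,\mathfrak p,\mathfrak r,\mfs,\mfu$. If $\mathfrak x$ is $\non(\Me)$, $\cof(\Me)$, $\cof(\Null)$ or $\mathfrak i$, then $\mathfrak x=\aleph_1$ implies $\st=\aleph_1$. All the others can simultaneously equal $\aleph_1$ while $\st=\aleph_2$.
\end{corollary}

We also recover the part of \eqref{claim} concerning $\mfa$, $\mfs$ and $\mfg$ for all regular values of $\st$.

\begin{maintheorem}\label{main3}
Assume $\GCH$. Let $\kappa$ be regular and uncountable and let $\mu$ be a cardinal with $\cf(\mu)\geq\kappa$. In some ccc extension $\st=\non(\Me)=\kappa\leq\cov(\Me)$, $\cc=\mu$ and $\mfa=\mfs=\mfg=\aleph_1$.
\end{maintheorem}

Most of the work goes into a forcing notion which specializes a tree of arbitrary width without adding unbounded reals. Its closest predecessors are the creature forcings of Mildenberger and Shelah \cite{MS1,MS2} for Aronszajn trees with countable levels. From them we take the idea of using finitely branching systems of finite specializing functions, with enough branching to avoid prescribed colors on prescribed branches. We replace finite sets of branches by a compact convex set of weights. Compactness makes the width of the tree irrelevant, and convexity gives the preservation of outer measure.

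Section 2 proves Main Theorem \ref{main1} and locates the error in \cite{Sw}. Section 3 develops the forcing, Section 4 builds the two models, and Section 5 lists what remains open.

We use the notation of \cite{BJ,Bl} for cardinal characteristics. In particular $\non(\Me)$ and $\non(\Null)$ are the least sizes of a nonmeager and of a non-null set of reals. The cardinals $\mfd$, $\mfu$, $\mfa$ and $\mfs$ are the least sizes of a dominating family, a base of a nonprincipal ultrafilter on $\omega$, an infinite MAD family and a splitting family. Finally $\mfg$ is the least number of groupwise dense families with empty intersection. Throughout, $N$ denotes a countable elementary submodel of $H_\theta$, for a large regular $\theta$.

\section{Bounding the Special Tree Number}

For a stationary set $S\subseteq\omega_1$ of limit ordinals, let $T(S)$ be the tree of countable closed subsets of $S$ under end extension. If $S$ is co-stationary then $T(S)$ has no uncountable branch. The usual proof that $T(S)$ is not special (see \cite{Tod}) builds a branch which is generic over a countable model. We observe that a nonmeager set supplies enough such branches.

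\begin{lemma}\label{smalltree}
Let $S$ be as above and $\lambda\geq\aleph_1$. Suppose that $X\subseteq\baire$ and $\mathcal S\subseteq\{a\in[\lambda]^{\aleph_0}\mid a\cap\omega_1\in S\}$ have size at most $\lambda$. There is a $T\subseteq T(S)$ of size at most $\lambda$ with the following property. In every $\omega_1$-preserving forcing extension, including the trivial one, if $X$ is nonmeager and $\mathcal S$ is stationary then $T$ is not special.
\end{lemma}

\begin{proof}
By recursion on $\delta<\omega_1$ we define $T_\delta\subseteq T(S)$, consisting of subsets of $\delta+1$, and a surjection $e_\delta:\lambda\to T_\delta$. Put $T_{<\delta}=\{\emptyset\}\cup\bigcup_{\beta<\delta}T_\beta$. If $\delta\notin S$ let $T_\delta=T_{<\delta}$. If $\delta\in S$, then $T_\delta$ consists of $T_{<\delta}$, the sets $s\cup\{\delta\}$ for $s\in T_{<\delta}$, and the sets $t(a,x)$ defined next.

For each $a\in\mathcal S$ with $a\cap\omega_1=\delta$ fix an enumeration $\langle u_i\mid i<\omega\rangle$ of
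\[T^a=\{e_\beta(\xi)\mid\beta<\delta,\ \xi\in a\}.\]
For $x\in\baire$ let $s^x_0=\emptyset$. Let $s^x_{m+1}=u_{x(m)}$ if this set end extends $s^x_m$, and let $s^x_{m+1}=s^x_m$ otherwise. If $x\in X$ and $\bigcup_m s^x_m$ is unbounded in $\delta$, put $t(a,x)=\bigcup_m s^x_m\cup\{\delta\}$. This is a closed subset of $S$. We have added at most $\lambda$ sets, so $e_\delta$ can be chosen. Let $T=\bigcup_{\delta<\omega_1}T_\delta$.

Now work in an extension as in the statement, and suppose that $f:T\to\omega$ is injective on chains. For $n<\omega$ and $\beta<\omega_1$ let
\begin{align*}
D_n&=\{s\in T\mid f(s)=n,\text{ or no end extension $t\in T$ of $s$ has }f(t)=n\},\\
E_\beta&=\{s\in T\mid s\not\subseteq\beta\}.
\end{align*}
Every node of $T$ has an extension in each of these sets. Choose $N$ containing $f$ and $\langle e_\beta\mid\beta<\omega_1\rangle$ with $a=N\cap\lambda\in\mathcal S$. Let $\delta=a\cap\omega_1$. Then $T\cap N=T^a$.

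Let $D$ be some $D_n$, or some $E_\beta$ with $\beta<\delta$. The set of $x\in\baire$ for which some $s^x_m$ lies in $D$ is open. It is also dense: $s^x_m\in N$ depends only on $x\hook m$, by elementarity it has an extension $u_i\in D$, and we can set $x(m)=i$. Since $X$ is nonmeager, some $x\in X$ lies in all of these countably many dense open sets.

The sets $E_\beta$ ensure that $t=t(a,x)$ is defined and belongs to $T$. Let $n=f(t)$ and pick $m$ with $s^x_m\in D_n$. As $t$ extends $s^x_m$, we must have $f(s^x_m)=n$. But $t\neq s^x_m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main1}]
Let $\mathcal S_0\subseteq[\lambda]^{\aleph_0}$ be stationary of size $\lambda$. Split the countable limit ordinals into two stationary sets. For one of them, say $S$, the set $\mathcal S=\{a\in\mathcal S_0\mid a\cap\omega_1\in S\}$ is stationary. Apply Lemma \ref{smalltree} with a nonmeager $X$ of size at most $\lambda$.

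For the last sentence take $\lambda=\non(\Me)$. If $\lambda=\aleph_1$, the infinite countable ordinals form the required stationary set. Such a set exists for every uncountable $\lambda<\aleph_\omega$ by \cite{BT}. In general, the least size of a stationary subset of $[\lambda]^{\aleph_0}$ is $\cf([\lambda]^{\aleph_0},\subseteq)$, by a theorem of Shelah \cite{Sh}. If $0^\sharp$ does not exist this equals $\lambda$ by the covering lemma, because $\non(\Me)$ has uncountable cofinality.
\end{proof}

\begin{corollary}\label{meager}
A proper forcing notion which specializes $T(S)$ makes the set of ground model reals meager.
\end{corollary}

\begin{proof}
Use Lemma \ref{smalltree} with $\lambda=\cc$, $X=\baire$ and $\mathcal S=\{a\in[\lambda]^{\aleph_0}\mid a\cap\omega_1\in S\}$. Proper forcing keeps $\mathcal S$ stationary.
\end{proof}

In particular, for co-stationary $S$, specializing $T(S)$ with finite conditions adds a real lying in no Cohen extension. This answers \cite[Question 3]{Sw} negatively.

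\begin{remark}
The error in \cite{Sw} is in the proof of Theorem 4.6, which claims that Cohen reals $\langle c_\xi\mid\xi<\omega_1\rangle$ added by the first iterand remain nonmeager. Given a condition $p$, that proof finds a $\gamma$ such that, for each $\xi\geq\gamma$, some extension of $p$ makes $c_\xi$ match a given real on one more interval. To get infinitely many matches one needs this below every extension of $p$ for a fixed $\xi$, but $\gamma$ depends on the condition. By Corollary \ref{meager} the set of the $c_\xi$ becomes meager once the tree $T(S)$ of the first extension is specialized. The proofs given there for $\mfa$, $\mfs$ and $\mfg$ follow the same pattern, and we do not use them.
\end{remark}

\section{The Specializing Forcing}

Fix a nonempty tree $T$ with no uncountable branch. All its chains are countable, so the downward closure of a countable subset is countable. Order $T\times\omega$ by letting $(s,m)<(t,n)$ if $s<t$ and $m=n$. A \emph{coloring} is a partial function from $T$ to $\omega$ which is injective on chains. As a set of pairs, a coloring is an antichain of $T\times\omega$. A \emph{stem} is a finite coloring.

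\subsection{Conditions and Fusion}

\begin{definition}
A \emph{weight} is a function $w:T\times\omega\to[0,1]$ such that $w(u):=\sum_{v\in u}w(v)\leq1$ for every antichain $u$. Let $W$ be the set of weights.
\end{definition}

\begin{lemma}\label{weights}
\begin{enumerate}
\item $W$ is a compact convex subset of $[0,1]^{T\times\omega}$ and contains the characteristic function of every chain.
\item Every $w\in W$ has countable support, and $\lim_n w(t,n)=0$ for all $t\in T$.
\item Let $\langle u_i\mid i\in I\rangle$ be finite subsets of $T\times\omega$. Suppose that for each $w\in W$ some $i$ has $w(u_i)<\eps$. Then finitely many of the $u_i$ already have this property. Moreover there is a finitely supported probability measure $\nu$ on $I$ with $\sum_i\nu(i)w(u_i)<\eps$ for all $w\in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. It is enough to test the definition on finite antichains, and a chain meets an antichain at most once.

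2. The set $\{v\mid w(v)>1/n\}$ has no infinite antichain and no uncountable chain. It is therefore countable, since $\omega_1\to(\omega_1,\omega)^2$. For the second claim, $\{t\}\times\omega$ is an antichain.

3. The open sets $\{w\mid w(u_i)<\eps\}$ cover $W$, so a finite $J\subseteq I$ suffices. The compact convex set $C=\{\langle w(u_i)\rangle_{i\in J}\mid w\in W\}$ is disjoint from $Q=[\eps,\infty)^J$. Take a linear functional $\nu$ with $\max_C\nu<\inf_Q\nu$. Its coefficients are nonnegative and not all zero, so we may assume that they sum to $1$. Then $\inf_Q\nu=\eps$.
\end{proof}

\begin{definition}[The forcing notion $\Sp(T)$]
Let $K$ be a set of colorings. A stem $\sigma$ is \emph{$\eps$-light in $K$} if for every $w\in W$ there is a $g\in K$ with $\sigma\subseteq g$ and $w(g\setminus\sigma)<\eps$. A condition in $\Sp(T)$ is a pair $p=(A_p,K_p)$ such that:
\begin{enumerate}
\item $A_p\subseteq T$ is countable and downward closed;
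\item $K_p$ is a nonempty compact subset of $\omega^{A_p}$ consisting of colorings;
\item for all $f\in K_p$, all finite $\rho\subseteq f$ and all $\eps>0$, some stem $\sigma$ with $\rho\subseteq\sigma\subseteq f$ is $\eps$-light in $K_p$.
\end{enumerate}
We let $q\leq p$ if $A_q\supseteq A_p$ and $g\hook A_p\in K_p$ for all $g\in K_q$.
\end{definition}

The weakest condition is $(\emptyset,\{\emptyset\})$. If a stem $\rho$ is contained in a member of $K_p$, then $p[\rho]=(A_p,\{g\in K_p\mid\rho\subseteq g\})$ is a condition extending $p$.

We build conditions as follows. Let $A\subseteq T$ be countable and downward closed. A \emph{fan on $A$} is a rooted tree $Z$ of height $\omega$ with finite levels $Z_n$, labelled by stems $\sigma_z\subseteq A\times\omega$, such that:
\begin{itemize}
\item the stems increase along $Z$;
\item each $t\in A$ lies in $\dom(\sigma_z)$ for all but finitely many $z$;
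\item for all $z\in Z_n$ and $w\in W$, some immediate successor $z'$ of $z$ has $w(\sigma_{z'}\setminus\sigma_z)<2^{-n}$.
\end{itemize}
Let $K(Z)$ be the set of unions of the stems along infinite branches of $Z$.

\begin{lemma}\label{fan}
If $Z$ is a fan on $A$ then $(A,K(Z))$ is a condition.
\end{lemma}

\begin{proof}
The set $K(Z)$ is a continuous image of the compact space of branches. If $z\in Z_n$ then $\sigma_z$ is $2^{1-n}$-light in $K(Z)$: given $w$, start at $z$ and repeatedly choose a successor as in the last clause.
\end{proof}

\begin{lemma}\label{extension}
Let $p=(A,K)$ be a condition, let $\sigma$ be $\eps$-light in $K$, and let $w^*\in W$. Let $B\supseteq A$ be nonempty, countable and downward closed. There are $q\leq p$ with $A_q=B$ and $\eps'<\eps$ such that every $g\in K_q$ satisfies $\sigma\subseteq g$ and $w^*(g\setminus\sigma)\leq\eps'$.
\end{lemma}

\begin{proof}
Choose $f\in K$ extending $\sigma$ and $0<\eta<1$ with $\eps':=w^*(f\setminus\sigma)+2\eta<\eps$. Put $\eta_n=\eta2^{-n}$ and write $B=\{t_n\mid n<\omega\}$. Call a stem $\tau\subseteq B\times\omega$ \emph{$n$-good} if $|\dom(\tau)\setminus A|\leq n$ and $\tau\hook A$ is $\eta_n/(2n+4)$-light in $K$. There is a $0$-good $\tau_0$ with $\sigma\subseteq\tau_0\subseteq f$.

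We claim that if $\tau$ is $n$-good and $w\in W$, then there is an $(n+1)$-good $\tau'\supseteq\tau$ with $t_n\in\dom(\tau')$ such that both $w(\tau'\setminus\tau)$ and $w^*(\tau'\setminus\tau)$ are less than $\eta_n$.

Let $\rho=\tau\hook A$. For $t\in\dom(\tau)\setminus A$ let $c_t$ be the chain $\{(s,\tau(t))\mid s<t\}$. Apply the lightness of $\rho$ to the average of $w$, $w^*$ and the characteristic functions of the $c_t$. At most $n+2$ weights are averaged, so we get a $g\in K$ extending $\rho$ such that each of them gives $g\setminus\rho$ a value below $\eta_n/2$. In particular $g\setminus\rho$ misses every $c_t$. No node of $A$ lies above a node outside $A$, so $g\cup\tau$ is a coloring.

Choose a stem $\rho'$ with $\rho\subseteq\rho'\subseteq g$ which is $\eta_{n+1}/(2n+6)$-light in $K$, and which has $t_n$ in its domain if $t_n\in A$. If $t_n\in\dom(\rho'\cup\tau)$ let $\tau'=\rho'\cup\tau$. Otherwise also add a pair $(t_n,k)$, where $k$ is outside the range of $\rho'\cup\tau$ and so large that $w(t_n,k),w^*(t_n,k)<\eta_n/2$. This proves the claim.

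By Lemma \ref{weights}(3), for a given $\tau$ finitely many such $\tau'$ serve for all $w$. We obtain a fan $Z$ on $B$ with root $\tau_0$ and $n$-good stems on level $n$, in which every step from level $n$ adds $w^*$-weight less than $\eta_n$. Let $q=(B,K(Z))$ and $g\in K(Z)$. Every finite part of $g\hook A$ is contained in a member of the closed set $K$, so $g\hook A\in K$. Finally $w^*(g\setminus\sigma)\leq w^*(\tau_0\setminus\sigma)+\sum_n\eta_n\leq\eps'$.
\end{proof}

Let $\dot g$ name the coloring $\bigcup_{p\in\dot G}\bigcap K_p$. By Lemma \ref{extension} and the operation $p\mapsto p[\rho]$, it is forced to be total. Thus \emph{$\Sp(T)$ specializes $T$}. We also have:
\begin{equation}\label{possible}
\text{if $q\leq p$ and $q\forces\tau\subseteq\dot g$, then $\tau\hook A_p$ is contained in a member of $K_p$.}
\end{equation}
Indeed, take $f\in K_q$ and let $\rho=f\hook(\dom(\tau)\cap A_p)$. Then $q[\rho]$ forces both stems into $\dot g$, so $\rho=\tau\hook A_p$.

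\begin{definition}
A set $O$ of conditions is \emph{$\eps$-free at} a stem $\sigma$ if, for every $w\in W$, some extension of a member of $O$ forces that $\sigma\subseteq\dot g$ and $w(\dot g\setminus\sigma)<\eps$. A condition $p$ is $\eps$-free at $\sigma$ if $\{p\}$ is.
\end{definition}

If every member of $O$ forces $\rho\subseteq\dot g$, then $\eps$-freeness at $\sigma$ implies $\eps$-freeness at $\sigma\cup\rho$.

\begin{lemma}\label{step}
\begin{enumerate}
\item For every $p$ and $\eps>0$ there is a stem at which $p$ is $\eps$-free.
\item Let $p$ be $\eps$-free at $\sigma$, let $D$ be dense open, $t\in T$ and $\eta>0$. Consider the pairs $(\tau,q)$ such that $q\leq p$, $q\in D$, $\sigma\subseteq\tau$, $t\in\dom(\tau)$ and $q$ is $\eta$-free at $\tau$. There is a finitely supported probability measure $\nu$ on these pairs with
\[\sum_{(\tau,q)}\nu(\tau,q)\,w(\tau\setminus\sigma)<\eps\quad\text{for all }w\in W.\]
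\end{enumerate}
\end{lemma}

\begin{proof}
1. Take $\sigma$ which is $\eps$-light in $K_p$. Given $w^*$, use Lemma \ref{weights}(2) to choose $B$ so that $B\times\omega$ contains the support of $w^*$. By \eqref{possible}, the condition given by Lemma \ref{extension} forces $w^*(\dot g\setminus\sigma)\leq\eps'$.

2. Given $w$, take $q\leq p$ in $D$ forcing $\sigma\subseteq\dot g$, $w(\dot g\setminus\sigma)<\eps$ and $\dot g(t)=k$ for some $k$. By part 1, $q$ is $\eta$-free at some $\tau$, which we may enlarge to contain $\sigma\cup\{(t,k)\}$. Some extension of $q$ forces $\tau\subseteq\dot g$, so $w(\tau\setminus\sigma)<\eps$. Now apply Lemma \ref{weights}(3).
\end{proof}

Whenever a model $N\ni T$ is given, we enumerate $T\cap N$ as $\langle t_n\mid n<\omega\rangle$, and the dense open subsets of $\Sp(T)$ lying in $N$ as $\langle D_n\mid n<\omega\rangle$. Note that $T\cap N$ is downward closed.

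\begin{definition}
An \emph{$n$-step from $(\sigma,p)$} is a finite set $E$ of pairs such that:
\begin{enumerate}
\item if $(\tau,q)\in E$ then $q\leq p$, $q\in D_n$, $\sigma\subseteq\tau$, $t_n\in\dom(\tau)$ and $q$ is $2^{-n-1}$-free at $\tau$;
\item for each $w\in W$ some $(\tau,q)\in E$ has $w(\tau\setminus\sigma)<2^{-n}$.
\end{enumerate}
An \emph{$N$-fan below $p$} is a rooted, finitely branching tree $Z$ of height $\omega$, labelled by pairs $(\sigma_z,p_z)\in N$. The root is labelled $(\sigma,p)$, where $p$ is $1$-free at $\sigma$. The labels of the immediate successors of each $z\in Z_n$ form an $n$-step from $(\sigma_z,p_z)$.
\end{definition}

\begin{lemma}[Fusion]\label{fusion}
If $Z$ is an $N$-fan below $p$, then $q_Z=(T\cap N,K(Z))$ extends $p$, and $\{p_z\mid z\in Z_n\}$ is predense below $q_Z$ for every $n$. In particular $q_Z$ is $(N,\Sp(T))$-generic.
\end{lemma}

\begin{proof}
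The stems form a fan on $T\cap N$, so $q_Z$ is a condition. Each $A_{p_z}$ is a subset of $N$. If $g\in K(Z)$ comes from a branch through $z$, then $g\hook A_{p_z}\in K_{p_z}$, by \eqref{possible} and because $K_{p_z}$ is closed. Taking $z$ to be the root gives $q_Z\leq p$.

Let $r\leq q_Z$. The finitely many closed sets $\{g\in K_r\mid g\hook A_{p_z}\in K_{p_z}\}$, for $z\in Z_n$, cover $K_r$. One of them has nonempty interior in $K_r$. Hence $r[\rho]\leq p_z$ for some $\rho$ and some $z\in Z_n$.
\end{proof}

\begin{theorem}\label{bounding}
$\Sp(T)$ is proper and $\baire$-bounding, and it specializes $T$.
\end{theorem}

\begin{proof}
Let $T,p\in N$. If $p_z$ is $2^{-n}$-free at $\sigma_z$, then the support of a measure given by Lemma \ref{step}(2) is an $n$-step from $(\sigma_z,p_z)$. If this pair lies in $N$, then by elementarity so does such a step. Thus there is an $N$-fan $Z$ below $p$. The condition $q_Z$ is generic, and it allows only finitely many values for each name for an integer in $N$.
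\end{proof}

This answers \cite[Questions 7 and 8]{Sw}: no hypothesis on the tree is needed to specialize it by a proper forcing which adds neither unbounded reals nor Cohen reals.

\subsection{Ramsey Ultrafilters}

Mej\'ia and Ramos-Garc\'ia \cite{MR} prove a result like the next one for normed-tree forcings. We use the following game for an ultrafilter $\U$. In round $n$, player I plays $U_n\in\U$ and player II picks $m_n\in U_n$. Player II wins if $\{m_n\mid n<\omega\}\in\U$. If $\U$ is Ramsey then I has no winning strategy; see \cite[Section 4.5]{BJ}.

\begin{theorem}\label{ramsey}
If $\U$ is a Ramsey ultrafilter, then $\Sp(T)$ forces that $\U$ generates an ultrafilter.
\end{theorem}

\begin{proof}
Let $p$ be a condition and $\dot x$ a name for a member of $2^\omega$. We find an extension of $p$ forcing $\dot x$ to be constant on a member of $\U$. For $i<2$ put
\[U_i(q,\tau,\eta)=\bigl\{m\mid\{r\leq q\mid r\forces\dot x(m)=i\}\text{ is $\eta$-free at }\tau\bigr\}.\]
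Say that $q$ \emph{favors} $i$ if for every $\eta>0$ there is a $\tau$ with $U_i(q,\tau,\eta)\in\U$.

If $q$ is $\eta/2$-free at $\tau$, then $U_0(q,\tau,\eta)\cup U_1(q,\tau,\eta)=\omega$. For suppose that $w_0$ and $w_1$ witness that $m$ lies in neither set. Some $r\leq q$ decides $\dot x(m)$ and forces that $\tau\subseteq\dot g$ and $\frac12(w_0+w_1)(\dot g\setminus\tau)<\eta/2$. Then $r$ forces $w_i(\dot g\setminus\tau)<\eta$ for both $i$, a contradiction.

The sets $U_i$ shrink when $\eta$ decreases, so by Lemma \ref{step}(1) every condition favors $0$ or $1$. They also shrink when $q$ is strengthened, so if $q$ does not favor $1$ then all its extensions favor $0$. After extending $p$, we may therefore fix an $i$ favored by every $q\leq p$.

Fix $N$ containing $T$, $p$, $\dot x$ and $\U$. Player I builds an $N$-fan below $p$, level by level, so that $U_i(p_z,\sigma_z,2^{-n})\in\U$ for all $z\in Z_n$. In round $n$ he plays the intersection of these finitely many sets.

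Suppose II answers $m_n$, and fix $z\in Z_n$. For every $w$ there is a $q\leq p_z$ in $D_n$ which decides $\dot g(t_n)$ and forces
\[\dot x(m_n)=i,\qquad\sigma_z\subseteq\dot g,\qquad w(\dot g\setminus\sigma_z)<2^{-n}.\]
Choose $\tau$ with $U_i(q,\tau,2^{-n-1})\in\U$. Then $q$ is $2^{-n-1}$-free at $\tau$. As in Lemma \ref{step}(2), we may assume $\sigma_z\subseteq\tau$ and $t_n\in\dom(\tau)$, and we have $w(\tau\setminus\sigma_z)<2^{-n}$. By Lemma \ref{weights}(3), finitely many such pairs form an $n$-step. Player I chooses such a step in $N$ and uses it for the successors of $z$.

This strategy is not winning, so in some play $\{m_n\mid n<\omega\}\in\U$. For the resulting fan, $q_Z$ forces $\dot x(m_n)=i$ for all $n$.
\end{proof}

\subsection{Outer Measure}

Let $\mathcal C$ be the set of sequences $h$ of clopen subsets of $2^\omega$ with $\Leb(h(k))\leq2^{-k}$. Write $h\sqsubseteq_n x$ if $x\notin h(k)$ for all $k\geq n$. A real $x$ is random over $N$ exactly when each $h\in\mathcal C\cap N$ satisfies $h\sqsubseteq_n x$ for some $n$.

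A forcing notion $\P$ \emph{preserves $\sqsubseteq$} if the following holds. Let $\P\in N$ and let $x$ be random over $N$. Suppose that $N$ contains names $\dot f_i$ for members of $\mathcal C$ and sequences $f_i\in\mathcal C$, for $i<l<\omega$, as well as a decreasing sequence $\langle p_j\mid j<\omega\rangle$ with $p_j\forces\dot f_i\hook j=f_i\hook j$. Then some $(N,\P)$-generic $q\leq p_0$ forces that $x$ is random over $N[\dot G]$, and that $f_i\sqsubseteq_n x$ implies $\dot f_i\sqsubseteq_n x$ for all $i$ and $n$.

\begin{fact}[{\cite[Theorem 2.4]{GK}; see also \cite[Sections 6.1 and 6.3]{BJ}}]\label{caseA}
A countable support iteration of proper forcing notions which preserve $\sqsubseteq$ has a dense subset which preserves $\sqsubseteq$. In particular it forces that the set of ground model reals is not null.
\end{fact}

\begin{theorem}\label{measure}
$\Sp(T)$ preserves $\sqsubseteq$.
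\end{theorem}

\begin{proof}
Fix $N$, $x$, $\dot f_i$, $f_i$ and $p_j$ as above. Let $\langle\dot h_n\mid n<\omega\rangle$ list the names in $N$ for members of $\mathcal C$.

A \emph{test with constant $c$} is a sequence $\dot U=\langle\dot U_k\mid k<\omega\rangle$ of names for clopen sets, forced to be increasing and to satisfy $\Leb(\dot U_k\setminus\dot U_j)\leq c2^{-j}$ for $j\leq k$. If $q$ decides $\dot U_k$ we write $U_k(q)$ for the value.

A \emph{position of rank $n$} is a tuple $P=(\sigma,p,\dot U,\langle\nu_k\mid k<\omega\rangle)$ where $p$ is $2^{-n-1}$-free at $\sigma$, $\dot U$ is a test, and $\nu_k$ is as in Lemma \ref{step}(2) for
\[\eps=2^{-n-1},\quad\eta=2^{-n-2},\quad t=t_n,\quad D=\{q\in D_n\mid q\text{ decides }\dot U_k\}.\]
By that lemma any such $\sigma$, $p$ and $\dot U$ can be completed to a position. For $y\in2^\omega$ put
\[\varphi_{P,k}(y)=\nu_k\{(\tau,q)\mid y\in U_k(q)\},\qquad\varphi_P(y)=\liminf_k\varphi_{P,k}(y).\]
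Call $P$ \emph{safe} if $\varphi_P(x)<1/2$.

Suppose that $p$ decides $\dot U_j$ and that the test has constant $c$. For $k\geq j$, the integral of $\varphi_{P,k}$ over the complement of $U_j(p)$ is at most $c2^{-j}$. Fatou's lemma and Markov's inequality give
\begin{equation}\label{fatou}
\Leb\{y\notin U_j(p)\mid\varphi_P(y)\geq1/2\}\leq c2^{1-j}.
\end{equation}
We build an $N$-fan in which the label of each node of level $n$ is completed to a safe position of rank $n$ lying in $N$.

\smallskip
\noindent\underline{The root.} Let $n_i$ be least with $f_i\sqsubseteq_{n_i}x$. Then
\[\dot U_k=\bigcup_{i<l}\ \bigcup_{n_i\leq m<k}\dot f_i(m)\]
defines a test. The condition $p_j$ decides $\dot U_j$, and $x\notin U_j(p_j)$. In $N$ choose a sequence of positions $P_j$ of rank $0$, where $P_j$ has condition $p_j$ and test $\dot U$. By \eqref{fatou}, the Borel--Cantelli lemma and the randomness of $x$, almost all $P_j$ are safe. Put one of them at the root.

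\smallskip
\noindent\underline{Successors.} Let $P=(\sigma,p,\dot U,\langle\nu_k\rangle)\in N$ be safe of rank $n$, and let its test have constant $c$. For each $j$ define a test $\dot U^j$ with constant $c+2$ by
\[\dot U^j_k=\dot U_k\cup\bigcup_{j\leq m<k}\dot h_n(m).\]
Note that $\dot U^j_j=\dot U_j$. For each $j$ and each $(\tau,q)$ in the support of $\nu_j$, complete $(\tau,q,\dot U^j)$ to a position $P(j,\tau,q)$ of rank $n+1$. Make these choices by a function in $N$. Put
\[\psi_j(y)=\nu_j\{(\tau,q)\mid y\notin U_j(q)\text{ and }\varphi_{P(j,\tau,q)}(y)\geq1/2\}.\]
By \eqref{fatou}, $\int\psi_j\leq(c+2)2^{1-j}$. So $\psi_j\to0$ outside a null set belonging to $N$, and hence $\psi_j(x)\to0$. Since $P$ is safe, there is a $j\geq n$ with $\varphi_{P,j}(x)+\psi_j(x)<1/2$.

Let $E$ be the set of $(\tau,q)$ in the support of $\nu_j$ such that $x\notin U_j(q)$ and $P(j,\tau,q)$ is safe. Then $\nu_j(E)>1/2$. For every $w$ the $\nu_j$-average of $w(\tau\setminus\sigma)$ is below $2^{-n-1}$, so some member of $E$ has $w(\tau\setminus\sigma)<2^{-n}$. Thus $E$ is an $n$-step. We take the positions $P(j,\tau,q)$, for $(\tau,q)\in E$, as the successors of $P$.

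\smallskip
Let $Z$ be the resulting fan and let $G\ni q_Z$ be generic. By Lemma \ref{fusion} and K\"onig's lemma, in $V[G]$ there is a branch of $Z$ all of whose conditions lie in $G$. Let $U^{(n)}$ be the value of the test on level $n$ of this branch, and let $j_n\geq n$ be the integer chosen there. Then $x\notin U^{(n)}_{j_n}$ for all $n$. The sets $U^{(n)}_k$ increase in both $n$ and $k$, so $x$ lies in none of them. Therefore $\dot f_i^G\sqsubseteq_{n_i}x$ for all $i<l$, and $\dot h_n^G\sqsubseteq_{j_n}x$ for all $n$.
\end{proof}

\subsection{MAD Families}

The following property is modelled on strong preservation of tightness \cite{GHT}, with finite sets in place of points as in the theory of Shelah--Stepr\=ans families \cite{BGHR}. Let $\I$ be a proper ideal on $\omega$ containing the finite sets. In a forcing extension we identify $\I$ with the ideal it generates.

\begin{definition}
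A family $X$ of nonempty finite subsets of $\omega$ is \emph{$\I$-large} if each member of $\I$ is disjoint from some member of $X$. A set $B\subseteq\omega$ \emph{$\I$-absorbs} $N$ if every $\I$-large $X\in N$ has a member contained in $B$. A proper forcing notion $\P$ is \emph{$\I$-absorbing} if, whenever $\P,\I\in N$, $p\in\P\cap N$ and $B$ $\I$-absorbs $N$, some $(N,\P)$-generic $q\leq p$ forces that $B$ $\I$-absorbs $N[\dot G]$.
\end{definition}

\begin{theorem}\label{absorb}
$\Sp(T)$ is $\I$-absorbing.
\end{theorem}

\begin{proof}
Given $N$, $p$ and $B$, list the names in $N$ for $\I$-large families as $\langle\dot X_n\mid n<\omega\rangle$. We build an $N$-fan below $p$. Given $z\in Z_n$, let $Y$ be the family of finite $H\subseteq\omega$ for which there is an $n$-step from $(\sigma_z,p_z)$ all of whose conditions force that $H$ includes a member of $\dot X_n$. Then $Y\in N$.

The family $Y$ is $\I$-large. Indeed, given $I\in\I$, apply Lemma \ref{step}(2) to the dense open set of those $q\in D_n$ which force $F\in\dot X_n$ for some particular $F$ disjoint from $I$. The union of the finitely many sets $F$ which occur belongs to $Y$.

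So some $H\in Y$ is contained in $B$. Use a corresponding step in $N$ for the successors of $z$. Then $q_Z$ is as required.
\end{proof}

\begin{lemma}\label{csabsorb}
A countable support iteration of $\I$-absorbing forcing notions is $\I$-absorbing.
\end{lemma}

\begin{proof}
As in \cite{GHT}, we add one step to the proof that properness is preserved \cite{Abr}. Fix $N$ containing $\I$ and the iteration, and $B$ which $\I$-absorbs $N$. Call $q\in\P_\alpha$ \emph{good} if it is $(N,\P_\alpha)$-generic and forces that $B$ $\I$-absorbs $N[\dot G_\alpha]$. We prove the following by induction on $\beta\in N$. If $\alpha\in N\cap\beta$, and $q\in\P_\alpha$ is good and forces that $\dot p\in\P_\beta\cap N$ and $\dot p\hook\alpha\in\dot G_\alpha$, then there is a good $q'\in\P_\beta$ with $q'\hook\alpha=q$ which forces $\dot p\in\dot G_\beta$.

If $\beta=\gamma+1$, use the inductive hypothesis to reach $\gamma$, and then apply the assumption on the last iterand to $N[G_\gamma]$.

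If $\beta$ is a limit, take $\alpha=\alpha_0<\alpha_1<\cdots$ cofinal in $N\cap\beta$. Let $D_n$ and $\dot X_n$ list the dense open subsets of $\P_\beta$ and the $\P_\beta$-names for $\I$-large families which lie in $N$. Starting with $q_0=q$ and $\dot p_0=\dot p$, we construct $q_n$ and $\dot p_n$ satisfying the hypothesis at $\alpha_n$.

Work in $V[G_{\alpha_n}]$, where $q_n\in G_{\alpha_n}$. Let $Y$ consist of all $F$ such that some $r\leq p_n$ in $D_n$, with $r\hook\alpha_n\in G_{\alpha_n}$, forces $F\in\dot X_n$. By genericity $Y$ is $\I$-large, and $Y\in N[G_{\alpha_n}]$. So some $F\in Y$ is contained in $B$, and it has a witness $r\in N[G_{\alpha_n}]\cap\P_\beta=N\cap\P_\beta$. Let $\dot p_{n+1}$ name $r$. Obtain $q_{n+1}$ by applying the inductive hypothesis to $q_n$ and $\dot p_{n+1}\hook\alpha_{n+1}$.

Exactly as in the proof for properness, $q'=\bigcup_nq_n$ forces every $\dot p_n$ into $\dot G_\beta$. Hence $q'$ is good.
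\end{proof}

For an almost disjoint family $\mathcal A$, let $\I(\mathcal A)$ be the ideal generated by $\mathcal A$ and the finite sets. The next lemma is the usual construction of a Shelah--Stepr\=ans family; compare \cite{BGHR}.

\begin{lemma}\label{mad}
Under $\CH$ there is an almost disjoint family $\mathcal A$ of size $\aleph_1$ which every $\I(\mathcal A)$-absorbing forcing notion forces to be maximal.
\end{lemma}

\begin{proof}
List all countable collections of families of nonempty finite subsets of $\omega$ as $\langle\mathcal X_\xi\mid\omega\leq\xi<\omega_1\rangle$. Begin with a partition $\{A_n\mid n<\omega\}$ of $\omega$ into infinite sets. At stage $\xi\geq\omega$, list the earlier sets as $\langle A'_j\mid j<\omega\rangle$. Let $\langle X_j\mid j<\omega\rangle$ list, possibly with repetitions, the family of all singletons and those members of $\mathcal X_\xi$ which are $\I(\{A'_j\mid j<\omega\})$-large. Choose $F_j\in X_j$ disjoint from $j\cup A'_0\cup\dots\cup A'_j$, and put $A_\xi=\bigcup_jF_j$.

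The family $\mathcal A=\{A_\xi\mid\xi<\omega_1\}$ is almost disjoint, and every $N$ is $\I(\mathcal A)$-absorbed by some $A_\xi$. Suppose that $p$ forces $\dot Y$ to be infinite and almost disjoint from all members of $\mathcal A$. Then $p$ forces $\{\{m\}\mid m\in\dot Y\setminus k\}$ to be $\I(\mathcal A)$-large for each $k$. Take $N$ containing these objects and an $A_\xi$ which absorbs it. Some extension of $p$ forces $A_\xi\cap\dot Y$ to be infinite, a contradiction.
\end{proof}

\section{The Special Tree Models}

\subsection{The Bounding Case}

\begin{proof}[Proof of Main Theorem \ref{main2}]
Assume $\GCH$. Fix a Ramsey ultrafilter $\U$ and a family $\mathcal A$ as in Lemma \ref{mad}. Let $\langle\P_\alpha,\dot\Q_\alpha\mid\alpha<\omega_2\rangle$ be a countable support iteration with $\dot\Q_\alpha=\Sp(\dot T_\alpha)$, where $\dot T_\alpha$ names a tree on $\omega_1$ with no uncountable branch.

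Under $\CH$ such an iterand is proper and has size $\aleph_1$. So the standard facts about these iterations apply \cite{Abr}: $\CH$ holds at all intermediate stages, $\P_{\omega_2}$ is proper and $\aleph_2$-cc and forces $\cc\leq\aleph_2$, and every subset of $\omega_1$ in the extension appears at an intermediate stage. A tree with no uncountable branch in the final model has none in any intermediate model containing it. By bookkeeping we can therefore arrange that every such tree on $\omega_1$ is some $T_\alpha$. Then $\st=\cc=\aleph_2$ in the extension.

Countable support iterations of proper $\baire$-bounding forcing notions are $\baire$-bounding \cite{Abr}, so Theorem \ref{bounding} gives $\mfd=\aleph_1$. Theorem \ref{measure} and Fact \ref{caseA} give $\non(\Null)=\aleph_1$. Theorem \ref{absorb} and Lemmas \ref{csabsorb} and \ref{mad} give $\mfa=\aleph_1$.

Finally, we show by induction on $\alpha\leq\omega_2$ that $\U$ generates a Ramsey ultrafilter in $V[G_\alpha]$. At successor stages it generates an ultrafilter by Theorem \ref{ramsey}. At limit stages it does so by the theorem of Blass and Shelah \cite{BS} that preservation of a P-point passes to limits of countable support iterations of proper forcing notions. The generated ultrafilter is a P-point because $\P_\alpha$ is proper, and a Q-point because $\P_\alpha$ is $\baire$-bounding. So it is Ramsey. Since $|\U|=\aleph_1$, we get $\mfu=\aleph_1$.
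\end{proof}

\subsection{The ccc Case}

For larger values of $\st$ we use finite conditions. We allow promises about \emph{all} chains, including those with no upper bound in the tree. This makes available the compactness argument which Miller \cite{Mil} used for eventually different forcing.

\begin{definition}
Let $T$ be as in Section 3. A condition in $\E(T)$ is a pair $(\sigma,\pi)$, where $\sigma$ is a stem and $\pi$ is a finite set of chains of $T\times\omega$. We let $(\tau,\pi')\leq(\sigma,\pi)$ if $\tau\supseteq\sigma$, $\pi'\supseteq\pi$ and $\tau\setminus\sigma$ misses every chain in $\pi$.
\end{definition}

Each chain involves only one color, so any node can be added to a stem with a large enough color. Thus $\E(T)$ specializes $T$.

Call a finite set $E$ of conditions a \emph{$(\sigma,k)$-net} if all its stems extend $\sigma$ and, for any $k$ chains, there is a $(\tau,\pi)\in E$ such that $\tau\setminus\sigma$ misses them all.

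\begin{lemma}\label{nets}
\begin{enumerate}
\item For all $\sigma$ and $k$, every dense subset of $\E(T)$ contains a $(\sigma,k)$-net.
\item If $T\in N$ and $p\in\E(T)$, there are $\sigma_0\in N$ and $k$ such that every $(\sigma_0,k)$-net in $N$ has a member compatible with $p$.
\item $\E(T)$ is ccc. If $T,\I\in N$ and $B$ $\I$-absorbs $N$, then every condition forces that $B$ $\I$-absorbs $N[\dot G]$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The chains, including the empty one, form a compact subset of $2^{T\times\omega}$. For each $k$-tuple of chains $c_1,\dots,c_k$ choose $(\tau,\pi)\leq(\sigma,\{c_1,\dots,c_k\})$ in the dense set. The tuples which miss $\tau\setminus\sigma$ form a neighborhood of the given tuple. Take a finite subcover.

2. Let $p=(\sigma,\pi)$, $\sigma_0=\sigma\cap N$ and $k=|\pi|+|\sigma\setminus\sigma_0|$. Given a net in $N$, choose a member $(\tau,\pi')$ such that $\tau\setminus\sigma_0$ misses the chains in $\pi$ and the chains $\{(s,\sigma(t))\mid s<t\}$ for $t\in\dom(\sigma)\setminus N$. Since $\tau\subseteq N$ and $T\cap N$ is downward closed, $\sigma\cup\tau$ is a stem. The chains in $\pi'$ are countable members of $N$, hence subsets of $N$, so they miss $\sigma\setminus\sigma_0$. Thus $(\sigma\cup\tau,\pi\cup\pi')$ is a common extension.

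3. By parts 1 and 2 and elementarity, every condition is $(N,\E(T))$-generic for every $N\ni T$. This implies the ccc.

Now let $p$ be any condition and let $\dot X\in N$ name an $\I$-large family. Take $\sigma_0$ and $k$ as in part 2. Let $Y\in N$ be the family of finite $H$ for which there is a $(\sigma_0,k)$-net all of whose members force that $H$ includes a member of $\dot X$. By part 1, $Y$ is $\I$-large, just as in Theorem \ref{absorb}. Choose $H\in Y$ contained in $B$, and a corresponding net in $N$. A member of the net is compatible with $p$, so some extension of $p$ forces that $B$ includes a member of $\dot X$.
\end{proof}

\begin{lemma}\label{fsabsorb}
Let $\P_\beta$ be a finite support iteration of forcing notions of the form $\E(\dot T)$. If $N$ contains $\I$ and the iteration, and $B$ $\I$-absorbs $N$, then $\P_\beta$ forces that $B$ $\I$-absorbs $N[\dot G_\beta]$.
\end{lemma}

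\begin{proof}
We use induction on $\beta$. The successor case is Lemma \ref{nets}(3). Let $\beta$ be a limit and let $\dot X\in N$ be a nice name for an $\I$-large family. If $\cf(\beta)>\omega$, then $\dot X$ is a $\P_\alpha$-name for some $\alpha\in N\cap\beta$, and the inductive hypothesis applies.

If $\cf(\beta)=\omega$, any $p\in\P_\beta$ belongs to $\P_\alpha$ for some $\alpha\in N\cap\beta$. Let $G_\alpha\ni p$ be generic. The family of those $F$ which some condition of $\P_\beta/G_\alpha$ forces into $\dot X$ is $\I$-large and lies in $N[G_\alpha]$. One such $F$ is contained in $B$, and some extension of $p$ forces $F\in\dot X$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main3}]
Iterate forcing notions $\E(\dot T_\alpha)$ with finite support, for trees of size less than $\kappa$, in $\kappa$ consecutive blocks of length $\mu$. Since $\mu^{<\kappa}=\mu$, each stage has a dense subset of size at most $\mu$, and has at most $\mu$ nice names for relations on ordinals below $\kappa$. In each block we run through all such names available at the start of the block. We use the named relation if it is a nonempty tree with no uncountable branch, and a one-point tree otherwise.

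The iteration is ccc and its length has cofinality $\kappa$. So every tree on an ordinal below $\kappa$ appears before some block, and $\st\geq\kappa$ in the extension. The Cohen reals added at limit stages, together with a count of names, give $\cc=\mu$ and $\non(\Me)\leq\kappa\leq\cov(\Me)$.

Let $\lambda$ be the value of $\non(\Me)$. It has uncountable cofinality, so by $\GCH$ the set $([\lambda]^{\aleph_0})^V$ has size $\lambda$. This set remains stationary. Main Theorem \ref{main1} gives $\kappa\leq\st\leq\lambda\leq\kappa$. Lemmas \ref{mad} and \ref{fsabsorb} give $\mfa=\aleph_1$.

For $\mfs$ and $\mfg$ we preserve a block splitting family in the sense of \cite{KW}. Let $\I$ be the ideal of finite sets. In $V$, list the $\I$-large families as $\langle X_\zeta\mid\zeta<\omega_1\rangle$. For each $\xi<\omega_1$ choose pairwise disjoint sets $F^0_\zeta,F^1_\zeta\in X_\zeta$, for $\zeta\leq\xi$, and let $C_\xi=\bigcup_{\zeta\leq\xi}F^0_\zeta$. For every $N$ in $V$, both $C_\xi$ and its complement $\I$-absorb $N$ for all but countably many $\xi$.

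In the extension, take any infinite sequence of disjoint nonempty finite sets and apply Lemma \ref{fsabsorb} to its tails. We find that all but countably many $C_\xi$ include infinitely many of its terms and are disjoint from infinitely many. In particular every infinite set is split by all but countably many $C_\xi$, so $\mfs=\aleph_1$. It also follows that the families
\[\mathcal G_\xi=\{Y\in[\omega]^\omega\mid Y\subseteq^*C_\zeta\text{ for some }\zeta\geq\xi\}\qquad(\xi<\omega_1)\]
are groupwise dense and have empty intersection. So $\mfg=\aleph_1$.
\end{proof}

\section{Conclusion and Open Questions}

The results above decide which classical characteristics can be $\aleph_1$ when $\st>\aleph_1$. Three gaps remain at larger values. First, we have not removed the covering hypothesis from Main Theorem \ref{main1}.

\begin{question}
Does $\ZFC$ prove $\st\leq\non(\Me)$?
\end{question}

In a counterexample $\non(\Me)>\aleph_\omega$ and $0^\sharp$ exists. Second, the countable support iteration in Main Theorem \ref{main2} cannot make the continuum larger than $\aleph_2$.

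\begin{question}
Is $\mfd=\aleph_1$ consistent with $\st>\aleph_2$?
\end{question}

Third, Main Theorem \ref{main3} does not cover singular $\kappa$, and it gives $\cov(\Me)=\mu$ only when $\kappa=\mu$.

\begin{question}
For which $\kappa$ and $\mu$ is \eqref{claim} consistent once its clause on $\non(\Me)$ is changed to $\non(\Me)=\kappa$?
\end{question}

\end{document}
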